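\documentclass[12pt]{iopart}
\usepackage{iopams}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\erfc}{\mathrm{erfc}}

\begin{document}

\title{The largest fraction of atypical trajectories in a finite time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Brownian particle driven from one given potential to another may consume less work than the free energy difference. We determine how often this can happen when the process has a fixed duration $\tau$. For overdamped motion we bound the probability that the dissipated work lies below any given threshold, and we prove that in two or more dimensions the bound is the exact supremum over all protocols. One-dimensional systems reach it with the help of a transverse coordinate. Neither slow driving nor Gaussian statistics is assumed. When the force on a harmonically trapped particle is changed, the largest fraction of atypical trajectories is twice the value given by the best force protocol. For a nonlinear potential it is the overlap of the two equilibrium densities after free diffusion for a time $\tau/4$. At long times the largest fraction approaches unity as $\tau^{-1/2}$, with a coefficient fixed by the earth mover's distance. If the required displacements are bounded, Jarzynski's bound on violations of a given size is approached exponentially fast.
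\end{abstract}

\maketitle

\section{Introduction}

The fluctuation theorems describe how the second law emerges from the statistics of single trajectories. Let a system start in equilibrium at temperature $T=1/\beta$, and let $W$ be the thermodynamic work done on it by a protocol that changes its equilibrium free energy by $\Delta F$. The dissipated work
\begin{equation}
S=\beta(W-\Delta F)
\end{equation}
obeys $\la e^{-S}\ra=1$ \cite{jar97}. Hence $\la S\ra\ge0$, and also \cite{jar11}
\begin{equation}
\Prob(S\le w)\le\min(1,e^{w}).
\label{jar}
\end{equation}
Trajectories with $S<0$ are called atypical. Their fraction $f_W$ was studied by Sahoo, Lahiri and Jayannavar \cite{sah11} for a sinusoidally forced Brownian particle. In a harmonic trap they obtained
\begin{equation}
f_W=\frac12\,\erfc\left(\frac12\sqrt{\la S\ra}\right),
\label{gauss}
\end{equation}
and their simulations of a double well also gave fractions of at most one half.

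Further consequences of the fluctuation theorems for $f_W$ were derived in \cite{mer10,sal21}, and it is now known that other protocols can exceed one half. Cavina, Mari and Giovannetti \cite{cav16} showed that (\ref{jar}) is approached by two quasistatic isotherms separated by a quench. Fractions of 65\% and of more than 95\% have been measured \cite{mai19,bar24}. Even the compression of a harmonic trap can give $f_W>1/2$, although the fractions for a process and for its reverse always add up to less than one \cite{lia25,her26}.

The optimum of \cite{cav16} takes an infinite time. The finite-time problem was taken up by Miller and Perarnau-Llobet \cite{mil23}, whose work is the closest to ours. For systems with finitely many levels, they expanded about the protocol of \cite{cav16} at slow driving and treated the work along the isotherms as Gaussian. They found that (\ref{jar}) is approached more slowly than $\tau^{-1/2}$, where $\tau$ is the duration. For the \emph{mean} work on a Brownian particle, in contrast, the optimum is known at every $\tau$ \cite{sch07,aur11}.

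What, then, is the largest fraction of atypical trajectories that any protocol can produce in a given time? We answer this for an overdamped particle with diffusion constant $D$. Let $p_0$ and $p_1$ be the equilibrium densities in the initial and final potentials, let $\Phi$ be the standard normal distribution function, and put $\sigma^2=D\tau/2$. Define
\begin{equation}
C(w)=\inf_\psi\left[\int\Phi(\psi)\,p_0\,dx+e^{w}\int\Phi(-\psi)\,p_1\,dx\right],
\label{C}
\end{equation}
where $\psi$ runs over the real functions with $|\psi(x)-\psi(y)|\le|x-y|/\sigma$. We shall show that every protocol obeys $\Prob(S\le w)\le C(w)$, and that in two or more dimensions no smaller bound is possible. Constant functions $\psi$ give back (\ref{jar}). We then evaluate $C(w)$ for both models of \cite{sah11}, and at long times.

\section{Arbitrary potential}

\subsection{Protocols and thermodynamic work}

The position $x\in\mathbb{R}^d$ obeys the Langevin equation
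\begin{equation}
dx=-\beta D\,\nabla U(x,t)\,dt+\sqrt{2D}\,dB,
\label{lang}
\end{equation}
where $D=T/\gamma$, $\gamma$ is the friction coefficient and $B$ is a standard Wiener process. The terminal potentials $U_0$ and $U_1$ are given. They are continuous and have finite free energies $F_0$ and $F_1$, so that $p_i=e^{-\beta(U_i-F_i)}$ and $\Delta F=F_1-F_0$. The initial position is drawn from $p_0$. The particle need not be in equilibrium at time $\tau$.

A \emph{protocol} is a potential $U(x,t)$ for $0<t<\tau$ that is fixed in advance, so there is no feedback. It is smooth apart from finitely many jumps in time, and jumps at $0$ and $\tau$ are allowed. We require that (\ref{lang}) does not explode under $U(x,t)$ or under $U(x,\tau-t)$. The work is $W=\int_0^\tau\partial_tU\,dt$, where a jump contributes the change of the potential at the position of the particle.

Let $P_f$ be the law of the trajectory. In the reverse process the particle starts from $p_1$ and moves in $U(x,\tau-t)$. Let $P_r$ be the law of its trajectory read backwards. The Crooks relation \cite{cro00} states that
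\begin{equation}
dP_r=e^{-S}\,dP_f.
\label{crooks}
\end{equation}
Averages without a subscript refer to the forward process, and $N$ always denotes a standard normal variable.

\subsection{Upper bound on the work distribution}\label{secupper}

We construct an observable whose distribution is the same for all protocols. The construction rests on the forward--backward martingale decomposition of Lyons and Zheng \cite{lyo88}. Peyre \cite{pey08} used a similar comparison of outward and return paths to bound transition probabilities.

Take a smooth $\psi$ with $|\nabla\psi|\le1/\sigma$, write $L_t=D\nabla^2-\beta D\,\nabla U\cdot\nabla$, and define
\begin{eqnarray}
Y&=&\frac12\left[\psi(x(0))+\psi(x(\tau))-\int_0^\tau (L_t\psi)(x(t))\,dt\right],\\
I&=&\frac{\sigma^2}{\tau}\int_0^\tau|\nabla\psi(x(t))|^2\,dt\le1.
\end{eqnarray}
It\^o's formula gives
\begin{equation}
Y=\psi(x(0))+\sqrt{D/2}\int_0^\tau\nabla\psi\cdot dB.
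\end{equation}
With an independent scalar Wiener process $B'$, put
\begin{equation}
Z_t=\sqrt{D/2}\int_0^t\nabla\psi\cdot dB+\int_0^t\sqrt{\frac{1-\sigma^2|\nabla\psi|^2}{\tau}}\;dB'.
\end{equation}
This continuous martingale has quadratic variation $t/\tau$. By L\'evy's characterization of Brownian motion, $Z_\tau$ is standard normal and independent of $x(0)$. Given the trajectory, the second integral in $Z_\tau$ is a centred normal variable of variance $1-I$. Therefore the functional
\begin{equation}
\theta=\Prob\left(Y+\sqrt{1-I}\,N>0\;\Big|\;\mbox{trajectory}\right),
\end{equation}
in which $N$ is independent of the trajectory, has the average
\begin{equation}
\la\theta\ra=\Prob\left(\psi(x(0))+Z_\tau>0\right)=\int\Phi(\psi)\,p_0\,dx.
\end{equation}

Both $Y$ and $I$ are unchanged when the trajectory and the protocol are reversed together. The same calculation for the reverse process thus gives $\la\theta\ra_r=\int\Phi(\psi)\,p_1\,dx$, and (\ref{crooks}) yields
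\begin{equation}
\la(1-\theta)e^{-S}\ra=\int\Phi(-\psi)\,p_1\,dx.
\end{equation}
Since $0\le\theta\le1$, we have $\min(1,e^{w-S})\le\theta+(1-\theta)e^{w-S}$. We average this and minimize over $\psi$. Smooth functions suffice in (\ref{C}), because mollification approximates a Lipschitz function uniformly without raising its Lipschitz constant. Hence
\begin{equation}
\Prob(S\le w)\le\la\min(1,e^{w-S})\ra\le C(w)
\label{upper}
\end{equation}
for every protocol, in every dimension.

\subsection{The bound as a transport problem}\label{secdual}

To find protocols that reach $C(w)$ we rewrite it as a maximum. For $a,b,r\ge0$ let
\begin{equation}
\fl H_r(a,b)=\left\la\min\left(a,\,b\,e^{-r^2/2-rN}\right)\right\ra=\int\min\left[a\Phi'(z),\,b\Phi'(z+r)\right]dz.
\label{H}
\end{equation}
This function is concave and homogeneous of degree one in $(a,b)$. Splitting the integral at any point $s$ gives
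\begin{equation}
\fl H_r(a,b)\le a\Phi(s)+b\Phi(-s-r),\qquad\mbox{with equality if}\quad a\Phi'(s)=b\Phi'(s+r).
\label{Hineq}
\end{equation}
The equality holds because $\Phi'(z+r)/\Phi'(z)$ is nonincreasing.

Fix a small $\eps>0$ and a cube $\Omega$ that has probability at least $1-\eps$ under both $p_0$ and $p_1$. Divide $\Omega$ into equal cubic cells of diameter $h\le\eps\sigma$, with centres $z_i$. Let $a_i>0$ and $e^{-w}b_i>0$ be the probabilities of cell $i$ under $p_0$ and $p_1$, and let $r_{ij}=|z_i-z_j|/\sigma$. Define
\begin{equation}
\fl \Gamma(a,b)=\max\left\{\sum_{i,j}H_{r_{ij}}(a_{ij},b_{ij}):\ a_{ij},b_{ij}\ge0,\ \sum_ja_{ij}\le a_i,\ \sum_ib_{ij}\le b_j\right\}.
\label{Gamma}
\end{equation}
This is an unbalanced transport problem of the kind studied in \cite{chi18,lie18}. We prove directly the duality that we need.

The function $\Gamma$ is nonnegative, concave and homogeneous of degree one. It therefore has a supporting linear function at $(a,b)$: there are $\alpha_i,\alpha'_j\ge0$ such that $\sum_i\alpha_i\tilde a_i+\sum_j\alpha'_j\tilde b_j\ge\Gamma(\tilde a,\tilde b)$ for all $\tilde a,\tilde b\ge0$, with equality at $(a,b)$. Taking vectors with one nonzero entry each gives
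\begin{equation}
\alpha_i\,\tilde a+\alpha'_j\,\tilde b\ge H_{r_{ij}}(\tilde a,\tilde b)\qquad\mbox{for all numbers }\tilde a,\tilde b\ge0.
\label{support}
\end{equation}
If $\alpha_i<1$, choose a real $s_i$ with $\alpha_i\le\Phi(s_i)\le\alpha_i+\eps$. Insert in (\ref{support}) a positive pair for which (\ref{Hineq}) is an equality at $s_i$. This shows that $\alpha'_j\ge\Phi(-s_i-r_{ij})$. If $\alpha_i\ge1$, choose $s_i$ with $\Phi(-s_i)\le\eps$. In both cases
\begin{equation}
\Phi(s_i)\le\alpha_i+\eps,\qquad\Phi(-s_i-r_{ij})\le\alpha'_j+\eps .
\end{equation}

The function $\psi(x)=\min_i(s_i+|x-z_i|/\sigma)$ is allowed in (\ref{C}). It satisfies $\Phi(\psi(z_i))\le\alpha_i+\eps$ and $\Phi(-\psi(z_j))\le\alpha'_j+\eps$, and $\Phi(\pm\psi)$ varies by at most $\eps$ within a cell. Adding the contribution from outside $\Omega$, we get
\begin{equation}
C(w)\le\Gamma(a,b)+3(1+e^w)\eps .
\label{dual}
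\end{equation}

\subsection{Work in a moving box}

Our protocols are made of small boxes with steep walls. Let $u\ge0$ be a smooth even function that vanishes on $[-1+\eps,1-\eps]$ and has $u'>0$ on $(1-\eps,\infty)$. Consider one coordinate in the potential $K\,u((x-c(t))/\ell(t))$. During a time $t_*$, let the centre $c$ move with constant velocity $v$ and let the half width $\ell\in(0,h]$ change at a constant rate. If the particle stays in the box $|x-c|\le\ell$, then
\begin{equation}
\beta W=\frac{v^2t_*}{D}-v\sqrt{\frac2D}\;\Delta B-\ln\frac{\ell(t_*)}{\ell(0)}+R,
\label{box}
\end{equation}
where $\Delta B$ is the increment of the Wiener process. With $R$ set to zero on trajectories that leave the box,
\begin{equation}
\la|R|\ra\le\frac1D\left(3|v|h+\frac{h^2}{t_*}+h\sqrt{\frac{2D}{t_*}}\right)
\label{rem}
\end{equation}
for every $K$. Moreover, a particle that starts on the flat part of the box stays in the box with a probability that tends to one as $K\to\infty$. These statements are proved in \ref{appA}.

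\subsection{Protocols that approach the bound}\label{secattain}

Let $d\ge2$, and let $a_{ij},b_{ij}$ attain the maximum in (\ref{Gamma}). We shall carry a portion $a_{ij}$ of the ensemble from cell $i$ to cell $j$ in small boxes. By (\ref{box}) this costs a Gaussian amount of work. To cancel its fluctuations, the particle is shifted along a transverse ladder of wells whose rungs differ in free energy. It starts with an exponential distribution on this ladder, and the cancellation fails when it ends below the lowest rung. The ladder resembles the weight used as a work store in quantum thermodynamics \cite{skr14}, but here it is part of the potential and its cost is included in $W$.

The parameters introduced below are chosen in the order
\[
\Omega,\ \delta,\ h,\ \mbox{the cubes},\ \ell,\ K,\ M,\ \eta,\ \chi,\ \delta',\ J,\ \lambda,\ K'.
\]
Each may depend on the earlier ones. Constants in $O(\eps)$ depend only on $d$ and $w$. We call a random quantity \emph{small} if its modulus is at most $\eps$ outside an event of probability $O(\eps)$.

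\paragraph{The cubes.}
Discard the pairs with $a_{ij}b_{ij}=0$, which contribute nothing to $\Gamma$. In cell $i$ cut disjoint slabs $A_{ij}$ of probability $a_{ij}$ under $p_0$. In cell $j$ cut disjoint slabs $A'_{ij}$ of probability $e^{-w}b_{ij}$ under $p_1$. For each pair choose orthonormal axes $e_1,\dots,e_d$ with $e_1$ along $z_j-z_i$; for $i=j$ any axes will do.

In the interior of $A_{ij}$ place equal, disjoint, closed cubes that are parallel to these axes and fill the fraction $1-\eps$ of its volume. Do the same in $A'_{ij}$ with the same number of cubes, which is possible when this number is large. Match the two families one to one. Choose $h$ so that $\ln p_0$ and $\ln p_1$ vary by at most $\eps/2$ in each cell. Then the cubes in $A_{ij}$ have total probability at least $(1-2\eps)a_{ij}$. For matched cubes $A,A'$, of volumes $|A|,|A'|$, we also have
\begin{equation}
\ln\frac{p_0(x)\,|A|}{p_1(y)\,|A'|}\le w+\ln\frac{a_{ij}}{b_{ij}}+\eps\qquad(x\in A,\ y\in A').
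\label{ratio}
\end{equation}

Let $c(t)$ move at constant velocity $v$ from the centre of $A$ at time $\delta$ to the centre of $A'$ at time $\tau-\delta$, and write $\tau'=\tau-2\delta$. Two such centres can meet only if their initial and final separations are antiparallel. For $d\ge2$ this condition has measure zero, so an arbitrarily small displacement of the cubes removes all meetings. Choose $\ell$ smaller than the half side of every cube, and so small that the cubes of half side $2\ell$ around the moving centres remain disjoint.

Finally, cut $A$ and $A'$ perpendicularly to $e_2$ into $J$ slices each. Slice $m=0,\dots,J-1$ has thickness proportional to $e^{-\eta m}$. The slices are separated by gaps, which take up the fraction $\eps$ of the volume.

\paragraph{The protocol.}
A $d$-dimensional box carries the sum of the wall potentials of its axes. The strength is $K'$ along $e_2$ and $K$ along the other axes, and the potential is cut off smoothly just outside the box. The following stages are carried out for all matched cubes at once.

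\begin{enumerate}
\item At $t=0$, replace $U_0$ by the boxes formed by the slices of $A$. During $0<t<\delta$, move their faces at constant speeds until slice $m$ has centre $c(\delta)+3m\lambda e_2$, half width $\lambda$ along $e_2$ and half width $\ell$ along the other axes. The slices stay disjoint and inside $A$.

\item During $\delta<t<\tau-\delta$, write $\xi=x-c(t)$. On the cube $\max_\mu|\xi_\mu|\le\ell$ use the potential
\begin{equation}
U=K\sum_{\mu\ne2}u(\xi_\mu/\ell)+K'\,\tilde u\left(\xi_2/\lambda-3s(\xi_1,t)\right),
\label{ladder}
\end{equation}
again cut off just outside. Here $\tilde u$ is smooth, has period $3$ and equals $u$ on $[-1,1]$. The shift $s$ vanishes except in $M$ windows $t_n<t<t_n+\delta'$, where $t_n=\delta+(n-1)\tau'/M$ and $\delta'<\tau'/M$. In these windows $s=\chi(\xi_1)(t-t_n)/\delta'$. The function $\chi$ is smooth, and it takes integer values outside finitely many narrow transition zones.

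\item During $\tau-\delta<t<\tau$, keep the wells $m=0,\dots,J-1$ as separate boxes and expand them at constant speeds onto the slices of $A'$. At $t=\tau$ switch to $U_1$.
\end{enumerate}

This potential has compact support, so it is a protocol in our sense. Call a trajectory \emph{regular} as long as it has started on the flat part of a slice, has not left its box, and has not visited a transition zone during a window.

On a regular trajectory the ladder exerts no force along $e_1$. Window $n$ moves the particle by $\chi(\xi_1(t_n))$ rungs, and resetting $s$ to zero afterwards costs no work because $\tilde u$ is periodic. The total shift is
\begin{equation}
\Delta m=\sum_{n=1}^M\chi(\xi_1(t_n)).
\end{equation}
The change of potential at $t=\delta$ costs no work. The same is true at $t=\tau-\delta$, provided that the initial slice $m$ satisfies
\begin{equation}
0\le m+\Delta m<J.
\label{success}
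\end{equation}

\paragraph{Choice of the shifts.}
From now on we condition on $x(0)\in A$. There are finitely many cubes, so the choices can be made for all of them together, with one function $\chi$ for each. While the trajectory is regular, the coordinates with $\mu\ne2$ coincide with autonomous one-dimensional diffusions. These do not depend on any parameter chosen after $K$. We take $K$ so large that they stay in their boxes with probability $1-O(\eps)$.

The work done along $e_1$ in stage (ii) is
\begin{equation}
\beta W_1=\int_\delta^{\tau-\delta}g(\xi_1(t))\,dt,\qquad g(\xi)=-\frac{\beta Kv_1}{\ell}\,u'(\xi/\ell).
\label{W1}
\end{equation}
The length $v_1\tau'$ differs from $|z_j-z_i|$ by at most $h$, and $|z_j-z_i|$ is at most the diameter of $\Omega$. By (\ref{box}) and (\ref{rem}), $\delta$ and $h$ can therefore be chosen, independently of all later parameters, so that
\begin{equation}
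\beta W_1-G\quad\mbox{is small},\qquad G=\frac12r_{ij}^2+r_{ij}N.
\label{G}
\end{equation}
Here $N=-\Delta B_1/\sqrt{\tau'}$ is independent of $x(0)$.

Since trajectories are continuous, we can choose $M$ so that the difference between (\ref{W1}) and its Riemann sum at the times $t_n$ is small. Put $\eta=\eps/M$. Take an integer-valued step function $\chi$ on $[-\ell,\ell]$ with
\begin{equation}
\left|M\eta\,\chi(\xi)-\ln\frac{b_{ij}}{a_{ij}}+6\eps+\tau'g(\xi)\right|\le\eps,
\end{equation}
and smooth it near its discontinuities. Each $\xi_1(t_n)$ has a density. If the transition zones are narrow enough and $\delta'$ is short enough, the particle thus avoids the zones in all windows with probability $1-O(\eps)$. Outside an event of probability $O(\eps)$ we then have
\begin{equation}
-8\eps\le\eta\,\Delta m+\beta W_1-\ln\frac{b_{ij}}{a_{ij}}\le-4\eps .
\label{cancel}
\end{equation}

The bound $|\Delta m|\le M\max|\chi|$ does not involve $J$. We take $J$ so large that $\exp[-\eta(J-M\max|\chi|)]\le\eps$. We then require $3\lambda(J+M\max|\chi|+1)<\ell$, so that every well that the particle can occupy lies in the region where (\ref{ladder}) holds.

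\paragraph{The total work.}
In stages (i) and (iii) the centres move with speeds at most $h/\delta$. By (\ref{box}) and (\ref{rem}), $\beta W$ in each of these stages is the logarithm of the ratio of the initial to the final volume of the box, up to an error that vanishes in mean as $h\to0$. In stage (ii) the transverse velocities obey $|v_\mu|\le h/\tau'$, so the work along the axes $\mu\ge3$ vanishes in the same limit.

Along $e_2$, the well of the particle has velocity $v_2+3\lambda\chi(\xi_1(t_n))/\delta'$ in window $n$, and $v_2$ between the windows. We apply (\ref{box}) and (\ref{rem}) to each of these $2M$ intervals, with $\lambda$ in place of $h$. As $\lambda\to0$ the sum tends, uniformly in $K'$, to $v_2^2\tau'/D-v_2\sqrt{2/D}\,\Delta B_2$. This too vanishes as $h\to0$.

All these errors thus add up to two small quantities, one controlled by $h$ and one by $\lambda$. Last, we take $K'$ so large that the particle leaves its well along $e_2$ with probability $O(\eps)$.

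The first jump of the protocol contributes $-U_0(x(0))$ to $W$. The last contributes at most $U_1(x(\tau))$, since $u\ge0$. The volumes of the initial and the final slice are in the ratio $e^{\eta\Delta m}|A|/|A'|$. Hence, outside an event of probability $O(\eps)$, condition (\ref{success}) implies
\begin{equation}
S\le\ln\frac{p_0(x(0))\,|A|}{p_1(x(\tau))\,|A'|}+\eta\,\Delta m+\beta W_1+2\eps\le w-\eps ,
\end{equation}
where we have used (\ref{ratio}) and (\ref{cancel}).

\paragraph{The probability of success.}
The index $m$ is independent of $G$. Its law is within $O(\eps)$ in total variation of the geometric law $(1-e^{-\eta})e^{-\eta m}$. For the latter, $\Prob(\eta m\ge y)\ge e^{-\eta}\min(1,e^{-y})$ for every real $y$. By the choice of $J$, the upper inequality in (\ref{success}) fails with probability $O(\eps)$. By (\ref{G}) and (\ref{cancel}), the lower one holds with probability at least
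\begin{equation}
\fl \Prob\left(\eta m\ge G+\ln\frac{a_{ij}}{b_{ij}}+9\eps\right)-O(\eps)\ge\left\la\min\left(1,\frac{b_{ij}}{a_{ij}}e^{-G}\right)\right\ra-O(\eps).
\end{equation}
The last average is $H_{r_{ij}}(a_{ij},b_{ij})/a_{ij}$. Summing over all cubes and using (\ref{dual}), we arrive at
\begin{equation}
\Prob(S<w)\ge\Gamma(a,b)-O(\eps)\ge C(w)-O(\eps).
\label{lower}
\end{equation}

\section{Results and discussions}

Since $\eps$ is arbitrary, (\ref{upper}) and (\ref{lower}) prove our main result. \emph{For $d\ge2$, any terminal potentials $U_0,U_1$, any $\tau>0$ and any real $w$,}
\begin{equation}
\sup_{\rm protocols}\Prob(S<w)=\sup_{\rm protocols}\Prob(S\le w)=C(w).
\label{main}
\end{equation}
\emph{In particular, the supremum of $f_W$ is $C(0)$.}

For $d=1$, $C(w)$ is an upper bound by (\ref{upper}). It is the exact supremum if the particle also has a transverse coordinate $y$, with terminal potentials $U_i(x)+U_\perp(y)$. Indeed, adding $y$ leaves $C(w)$ unchanged: functions of $x$ alone remain allowed in (\ref{C}), and any allowed $\psi(x,y)$ is an allowed function of $x$ for each $y$. The suprema for one-dimensional models below are meant in this sense. The same argument shows that further auxiliary coordinates bring no additional gain.

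The middle member of (\ref{upper}) gives more. The dissipated work of the reverse process is $-S$, so its fraction of atypical trajectories is $f_W^r=P_r(S>0)$. By (\ref{crooks}), $\la\min(1,e^{-S})\ra=P_f(S\le0)+P_r(S>0)$. In every dimension, therefore,
\begin{equation}
f_W+f_W^r\le C(0).
\label{sum}
\end{equation}
This sharpens the constraint $f_W+f_W^r<1$ of \cite{lia25,her26}.

Consider now the linear model of \cite{sah11}, $U_i=kx^2/2-f_ix$, with $f_1>f_0$. Put
\begin{equation}
\Sigma=\frac{(f_1-f_0)^2}{kT\,(2+k\tau/\gamma)},\qquad r=\sqrt{2\Sigma}.
\end{equation}
For $\psi=(x-z)/\sigma$, the bracket in (\ref{C}) equals $\Phi(s)+e^w\Phi(-s-r)$ with $s=(f_0/k-z)/\sqrt{T/k+\sigma^2}$. Minimizing over $z$ gives $C(w)\le H_r(1,e^w)$.

Conversely, Schmiedl and Seifert \cite{sch07} showed that the least value of $\la S\ra$ over all force protocols $f(t)$ is $\Sigma$, and that it is attained by a linear ramp with jumps at both ends. For this ramp $S$ is Gaussian with mean $\Sigma$ and variance $2\Sigma$, so (\ref{upper}) gives $H_r(1,e^w)\le C(w)$. Thus
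\begin{equation}
C(w)=\Phi\left(\frac{w-\Sigma}{\sqrt{2\Sigma}}\right)+e^w\,\Phi\left(-\frac{w+\Sigma}{\sqrt{2\Sigma}}\right),
\label{harm}
\end{equation}
and in particular
\begin{equation}
\sup f_W=\erfc\left(\frac12\sqrt\Sigma\right).
\label{twice}
\end{equation}
By (\ref{gauss}), the best force protocol gives exactly half of this, and it saturates (\ref{sum}). Arbitrary control of the potential can therefore double the fraction of atypical trajectories, and can do no more. The limit of one half found in \cite{sah11} extends to all protocols between these two traps if and only if $\Sigma\ge2[\Phi^{-1}(3/4)]^2\approx0.91$.

We turn to long times, for general terminal densities with finite first moments. Their earth mover's distance is $\mathcal W_1=\sup\int\varphi\,(p_1-p_0)\,dx$, where $\varphi$ runs over the functions with Lipschitz constant at most one. From (\ref{C}),
\begin{equation}
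1-C(0)=\sup_\varphi\int\Phi(\varphi/\sigma)\,(p_1-p_0)\,dx .
\end{equation}
The function $\Phi(\varphi/\sigma)$ has Lipschitz constant at most $1/\sqrt{\pi D\tau}$. Also, $\sqrt{\pi D\tau}\,[\Phi(\varphi/\sigma)-1/2]$ is bounded in modulus by $|\varphi|$ and tends to $\varphi$ as $\tau\to\infty$. It follows that
\begin{equation}
1-C(0)\le\frac{\mathcal W_1}{\sqrt{\pi D\tau}},\qquad\lim_{\tau\to\infty}\sqrt{\pi D\tau}\,[1-C(0)]=\mathcal W_1 .
\label{long}
\end{equation}
The frequency of atypical trajectories is thus governed by the mean displacement between the two states, whereas the least mean dissipation is governed by the mean squared displacement \cite{aur11}.

For $w\ne0$ the convergence can be much faster. Suppose that $p_0$ can be transported onto $p_1$ with displacements of length at most $L$, as when a potential of any shape is translated by $L$. If $|x-y|\le L$, then (\ref{Hineq}) gives $\Phi(\psi(x))+e^w\Phi(-\psi(y))\ge H_{L/\sigma}(1,e^w)$. Averaging over the transport plan shows that $C(w)$ is at least the right side of (\ref{harm}) with $\Sigma=L^2/(D\tau)$. We keep its first term for $w>0$ and its second term for $w<0$, and use $\Phi(-s)\le\frac12e^{-s^2/2}$ for $s\ge0$. For $D\tau\ge L^2/|w|$ this gives
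\begin{equation}
0\le\min(1,e^w)-C(w)\le\frac12\exp\left(\frac w2-\frac{w^2D\tau}{4L^2}\right).
\label{expo}
\end{equation}
Jarzynski's bound (\ref{jar}) is then approached exponentially fast. The slow power law found in \cite{mil23} for systems with finitely many levels therefore does not apply to a Brownian particle under full control. In \cite{mil23} the broadening of the work distribution has to be paid for by a safety margin, while in section \ref{secattain} it is absorbed by the ladder.

Two other quantities of \cite{sah11} are also covered. The classical work $W_c$ done by a perturbation $U-U_0$ equals the thermodynamic work of the protocol that returns to $U_1=U_0$ at time $\tau$. In that case $C(w)=\min(1,e^w)$, so for $d\ge2$ the supremum of $\Prob(W_c<0)$ is one for every $\tau$. The total entropy production obeys (\ref{crooks}), with $\Delta s_{tot}$ in place of $S$, if the reverse process starts from the actual final density \cite{sei05}. With this density as $p_1$, the bound (\ref{upper}) holds for $\Delta s_{tot}$. We do not claim that it is attained in that case.

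\section{Non-linear model}

Let $U_i(x)=V(x)-f_ix$ with $f_1>f_0$, where $V$ is any continuous potential on the line for which both free energies are finite. This includes the double well $V=e^{-\alpha x^2}+x^4/4$ of \cite{sah11}. Let $\tilde p_i$ be the convolution of $p_i$ with a centred Gaussian of variance $\sigma^2$. It is the density reached from $p_i$ by free diffusion for a time $\tau/4$. We show that
\begin{equation}
C(w)=\int\min\left[\tilde p_0(z),\,e^w\tilde p_1(z)\right]dz .
\label{overlap}
\end{equation}

Put $\Lambda(z)=\ln\int p_0(x)\exp[(zx-x^2/2)/\sigma^2]\,dx$. This function is strictly convex, and $\Lambda'$ takes all real values because $p_0$ is positive everywhere. Up to a constant, $\ln(\tilde p_1/\tilde p_0)$ equals $\Lambda(z+\sigma^2\beta(f_1-f_0))-\Lambda(z)$. Hence $\tilde p_1/\tilde p_0$ increases from $0$ to $\infty$, and there is a unique $z_*$ with $\tilde p_0(z_*)=e^w\tilde p_1(z_*)$. For $\psi_*=(x-z_*)/\sigma$ the bracket in (\ref{C}) is
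\[
\int_{z_*}^\infty\tilde p_0\,dz+e^w\int_{-\infty}^{z_*}\tilde p_1\,dz,
\]
which is the right side of (\ref{overlap}).

It remains to see that no other $\psi$ does better. By the choice of $z_*$, the densities $\Phi'(\psi_*)p_0$ and $e^w\Phi'(\psi_*)p_1$ have the same total mass. The ratio of the second to the first is increasing, so their quantile coupling $\pi(dx,dy)$ is supported on $x\le y$. For any allowed $\psi$ the bracket in (\ref{C}) can be written as
\begin{equation}
\int\left[\frac{\Phi(\psi(x))}{\Phi'(\psi_*(x))}+\frac{\Phi(-\psi(y))}{\Phi'(\psi_*(y))}\right]\pi(dx,dy).
\end{equation}
Take $a=1/\Phi'(\psi_*(x))$, $b=1/\Phi'(\psi_*(y))$ and $r=(y-x)/\sigma$. Since $\psi(y)\le\psi(x)+r$, the integrand is at least $H_r(a,b)$ by (\ref{Hineq}). For $\psi=\psi_*$ the condition for equality in (\ref{Hineq}) holds at every $(x,y)$. This proves (\ref{overlap}).

If $V$ is even and the force is reversed, $f_0=-f_1$, then $z_*=0$ at $w=0$ and
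\begin{equation}
\sup f_W=\int p_1(x)\,\erfc\left(\frac{x}{\sqrt{D\tau}}\right)dx .
\label{dw}
\end{equation}
The complementary error function thus persists in the nonlinear model, although the work is no longer Gaussian. For a force protocol with $f(\tau-t)=-f(t)$, such as an odd number of half periods of a cosine, the reverse process is the mirror image of the forward one. Then (\ref{sum}) bounds $f_W$ by half of (\ref{dw}).

The right side of (\ref{overlap}) remains an upper bound for a particle with inertia. If $\Pi$ is its momentum, the underdamped Langevin equation gives
\begin{equation}
\fl \frac{x(0)+x(\tau)}{2}+\frac{1}{2\gamma}\left[\Pi(\tau)-\Pi(0)+\int_0^\tau\partial_xU\,dt\right]=x(0)+\sigma N,
\end{equation}
with $N$ independent of $x(0)$. The left side is invariant under time reversal. It therefore has density $\tilde p_0$ under $P_f$ and $\tilde p_1$ under $P_r$. The argument of section \ref{secupper} applies, with $\theta$ the indicator that this quantity exceeds $z_*$.

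\section{Conclusions}

We have found the exact finite-time form (\ref{main}) of Jarzynski's bound for an overdamped Brownian particle. It holds for arbitrary terminal potentials, durations and thresholds, and it depends only on the two equilibrium densities and on $D\tau$. For a change of force it reduces to (\ref{harm}) in a harmonic trap and to (\ref{overlap}) in a general potential. At long times it gives the rates (\ref{long}) and (\ref{expo}).

The upper bound applies to all protocols, including simple ones, and can be compared directly with measured work distributions. The protocols that approach it need steep, finely structured potentials and a second spatial dimension. We have not determined the optimum for a strictly one-dimensional particle or for potentials of limited resolution, and we have not treated the dissipated heat.

\appendix

\section{Work and confinement in a moving box}\label{appA}

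Write $\xi=x-c$ and $\zeta=\xi/\ell$. For $U=Ku(\zeta)$ we have $\partial_tU=-(v+\dot\ell\zeta)\,\partial_xU$. Eliminating $\partial_xU\,dt$ with (\ref{lang}) gives the It\^o integral
\begin{equation}
D\beta W=\int_0^{t_*}(v+\dot\ell\zeta)\left(v\,dt+d\xi-\sqrt{2D}\,dB\right).
\end{equation}
By It\^o's formula,
\begin{equation}
d\left(\frac{\xi^2}{2\ell}\right)=\zeta\,d\xi+\frac{D}{\ell}\,dt-\frac12\dot\ell\zeta^2\,dt.
\end{equation}
Substituting for $\zeta\,d\xi$ yields (\ref{box}) with
\begin{equation}
\fl DR=v\,[\xi]_0^{t_*}+v\dot\ell\int_0^{t_*}\zeta\,dt+\frac{\dot\ell}{2}\,[\ell\zeta^2]_0^{t_*}+\frac{\dot\ell^2}{2}\int_0^{t_*}\zeta^2dt-\sqrt{2D}\,\dot\ell\int_0^{t_*}\zeta\,dB.
\end{equation}
Inside the box $|\zeta|\le1$, and we have $\ell\le h$ and $|\dot\ell|\le h/t_*$. The first two terms are together at most $3|v|h$ in modulus, and the next two at most $h^2/t_*$. The last term, stopped when the particle leaves the box, has mean square at most $2Dh^2/t_*$. This proves (\ref{rem}).

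For the confinement we allow $v$ and $\dot\ell$ to be piecewise constant and to depend on the past, as they do in section \ref{secattain}. We only require that $|v|$, $|\dot\ell|$, $\ell$ and $1/\ell$ have bounds independent of $K$. The scaled coordinate obeys
\begin{equation}
d\zeta=-\frac{\beta DK}{\ell^2}\,u'(\zeta)\,dt-\frac{v+\dot\ell\zeta}{\ell}\,dt+dX,\qquad dX=\frac{\sqrt{2D}}{\ell}\,dB.
\end{equation}
A particle that starts on the flat part and reaches $\zeta=1$ must cross $[1-\eps/2,1]$ during some time interval, of length $\Delta t$, without leaving this range. There $u'$ is bounded below by a positive constant. Over that time interval, therefore,
\begin{equation}
\Delta X\ge\frac\eps2+(c_1K-c_2)\,\Delta t,
\label{cross}
\end{equation}
with $c_1>0$ and $c_2$ independent of $K$.

The martingale $X$ is a Brownian motion run with a clock of bounded rate. For $\Delta t\le K^{-1/2}$ and large $K$, (\ref{cross}) requires an increment of at least $\eps/2$ in a vanishing time. For $\Delta t>K^{-1/2}$ it requires an increment of order $K^{1/2}$. Brownian paths are uniformly continuous and bounded on a finite interval, so both events have vanishing probability as $K\to\infty$. The wall at $\zeta=-1$ is treated in the same way.

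\section*{References}

\begin{thebibliography}{99}

\bibitem{jar97} Jarzynski C 1997 {\it Phys. Rev. Lett.} {\bf 78} 2690

\bibitem{jar11} Jarzynski C 2011 {\it Annu. Rev. Condens. Matter Phys.} {\bf 2} 329

\bibitem{sah11} Sahoo M, Lahiri S and Jayannavar A M 2011 {\it J. Phys. A} {\bf 44} 205001 (arXiv:1012.1006)

\bibitem{mer10} Merhav N and Kafri Y 2010 {\it J. Stat. Mech.} P12022

\bibitem{sal21} Salazar D S P 2021 {\it Phys. Rev. E} {\bf 104} L062101

\bibitem{cav16} Cavina V, Mari A and Giovannetti V 2016 {\it Sci. Rep.} {\bf 6} 29282

\bibitem{mai19} Maillet O {\it et al} 2019 {\it Phys. Rev. Lett.} {\bf 122} 150604

\bibitem{bar24} Barros N, Ciliberto S and Bellon L 2024 {\it Phys. Rev. Lett.} {\bf 133} 057101

\bibitem{lia25} Liao Y-H, Jun Y and Lai P-Y 2025 {\it Phys. Rev. E} {\bf 111} L022103

\bibitem{her26} Hertz A, Martins T T, Muniz S R and Paraguass\'u P V 2026 arXiv:2612.15839

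\bibitem{mil23} Miller H J D and Perarnau-Llobet M 2023 {\it SciPost Phys.} {\bf 14} 072

\bibitem{sch07} Schmiedl T and Seifert U 2007 {\it Phys. Rev. Lett.} {\bf 98} 108301

\bibitem{aur11} Aurell E, Mej\'{\i}a-Monasterio C and Muratore-Ginanneschi P 2011 {\it Phys. Rev. Lett.} {\bf 106} 250601

\bibitem{cro00} Crooks G E 2000 {\it Phys. Rev. E} {\bf 61} 2361

\bibitem{lyo88} Lyons T J and Zheng W 1988 {\it Ast\'erisque} {\bf 157--158} 249

\bibitem{pey08} Peyre R 2008 {\it Potential Anal.} {\bf 29} 17

\bibitem{chi18} Chizat L, Peyr\'e G, Schmitzer B and Vialard F-X 2018 {\it J. Funct. Anal.} {\bf 274} 3090

\bibitem{lie18} Liero M, Mielke A and Savar\'e G 2018 {\it Invent. Math.} {\bf 211} 969

\bibitem{skr14} Skrzypczyk P, Short A J and Popescu S 2014 {\it Nat. Commun.} {\bf 5} 4185

\bibitem{sei05} Seifert U 2005 {\it Phys. Rev. Lett.} {\bf 95} 040602

\end{thebibliography}

\end{document}
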